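\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\MUP}{\mathsf{MUP}}
\newcommand{\MOP}{\mathsf{MOP}}
\newcommand{\MSpP}{\mathsf{MSpP}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\bK}{\mathbf{bK}}
\newcommand{\bO}{\mathbf{bO}}
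\newcommand{\bU}{\mathbf{bU}}
\newcommand{\bSp}{\mathbf{bSp}}
\newcommand{\GH}{\mathbf{GH}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\title{Chern classes, Bott inversion and equivariant bordism for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper has two aims.
The first is to extend Snaith's description of periodic complex bordism to all compact Lie groups.
We show that the total Chern class exhibits homotopical equivariant bordism as a Bott localization of the suspension spectrum of the global space $\bU$.
For abelian groups the equivalence is one of $E_2$-rings.
The second aim is to settle the same question over the reals and the quaternions.
The theorem holds for unoriented bordism.
It fails for symplectic bordism, although its nonequivariant form is true.
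\end{abstract}
\maketitle
\tableofcontents

\section{Bott inversion and equivariant bordism}
\label{section:statements}

Tensor product of line bundles and direct sum of vector bundles make $\Sigma^\infty_+\CP^\infty$ and $\Sigma^\infty_+BU$ into commutative ring spectra.
The inclusion of $\CP^1$ gives each of them a Bott class $\beta$ of degree two.
Snaith \cite{Snaith79}, \cite{Snaith81} found equivalences
\[
\Sigma^\infty_+\CP^\infty[\beta^{-1}]\simeq\KU,
\qquad
\Sigma^\infty_+BU[\beta^{-1}]\simeq\MUP,
\]
where $\MUP$ is periodic complex bordism.
He proved the analogue of the second one for $BSp$ and symplectic bordism as well.
The bordism theorem has a motivic version, due to Gepner and Snaith \cite{GS}, and a version for complex conjugation, see Quinn and Zhu \cite{QZ}.
Hahn and Yuan \cite{HY} showed that its two sides are equivalent as $E_2$-rings but not as $E_\infty$-rings.

Schwede \cite{Schwede26} has recently extended the first equivalence to all compact Lie groups.
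His theorem inverts one class for each unitary representation.
We treat the second equivalence, which to our knowledge has not been established for the complex bordism spectrum of any nontrivial group.
\vspace{0.1in}

Let $\KK$ be one of $\R$, $\C$ and $\HH$.
Write $K_n$ for $O(n)$, $U(n)$ or $Sp(n)$ accordingly, and $\nu_n$ for its tautological representation.
Groups are compact Lie groups, and representations are finite dimensional over $\KK$.
We work in the global stable homotopy category $\GH$ of \cite{Schwede18}.
By a \emph{global ring spectrum} we mean a commutative monoid in $\GH$.
A global spectrum $\EE$ has underlying genuine $G$-spectra $\EE_G$ and geometric fixed point spectra $\Phi^G\EE$.
We set $\pi^G_V(\EE)=[S^V,\EE_G]^G$.

Let $\bK$ be the homotopy colimit of the global classifying spaces $B_{gl}K_n$.
This is the global space $\bO$, $\bU$ or $\bSp$ of \cite[\S2.4]{Schwede18}.
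Direct sum makes
\[
\BB=\Sigma^\infty_+\bK
\]
a global ring spectrum.
A $G$-representation $V$ defines a class $[V]\in\pi_0^G(\BB)$, with $[V\oplus V']=[V][V']$ and $[\KK]=1$.
For a one-dimensional representation $L$, identify $S^L$ with the projective line $P(L\oplus\KK)$ by $v\mapsto[v:|v|^2]$.
The \emph{Bott class} $\beta_L\in\pi_L^G(\BB)$ is the class of the tautological line bundle minus $1$.
For the trivial group we call it $\beta$.

Let $\MP$ denote the periodic global Thom spectrum $\MOP$, $\MUP$ or $\MSpP$, cf.~\cite[\S6.1]{Schwede18}.
Its underlying $G$-spectra are the periodic forms of tom Dieck's homotopical bordism spectra \cite{tomDieck}.

Localizations are formed as follows.
Choose a sequence $\lambda_1,\lambda_2,\dots$ in which every irreducible $G$-representation occurs infinitely often.
Suppose $R$ is a homotopy commutative $G$-ring spectrum with a class $r_\lambda\in\pi^G_\lambda(R)$ for each irreducible $\lambda$.
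Let $R[r^{-1}]$ be the telescope of
\[
R\xrightarrow{r_{\lambda_1}}\Sigma^{-\lambda_1}R\xrightarrow{r_{\lambda_2}}\Sigma^{-\lambda_1-\lambda_2}R\longrightarrow\cdots.
\]
A ring map $f\colon R\to R'$ for which all $f(r_\lambda)$ are invertible extends over the telescope, by dividing by these classes.
Any two such extensions induce the same map of homology theories.
We call $f$ a \emph{localization at the classes $r_\lambda$} if the extension is an equivalence.

\begin{theorem}
\label{theorem:main}
Let $\KK=\R$ or $\C$.
There are a map of global ring spectra $c\colon\BB\to\MP$ and classes $b_V\in\pi_V^G(\BB)$, natural in $G$ and $V$, with the following properties.
\begin{enumerate}[(i)]
\item
The class $c(b_V)$ is the Thom class of $V$, and $b_L=\beta_L$ if $L$ is one-dimensional.
\item
For every compact Lie group $G$, the map $c_G$ is a localization at the classes $b_\lambda$.
Thus
\[
\Sigma^\infty_+\bU_G[b^{-1}]\simeq\MUP_G
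\qquad\text{and}\qquad
\Sigma^\infty_+\bO_G[b^{-1}]\simeq\MOP_G.
\]
\item
On geometric fixed points $c$ induces an isomorphism
\begin{equation}
\label{equation:geometric}
\pi_*(\Phi^G\BB)\bigl[\beta^{-1},([\lambda]-1)^{-1}\bigr]\cong\pi_*(\Phi^G\MP),
\end{equation}
where $\lambda$ runs through the nontrivial irreducible representations of $G$.
\end{enumerate}
\end{theorem}

For $\KK=\C$ the map $c$ is the sum of the Chern classes defined by Schwede in \cite{Schwede24}.
The proof shows that Chern classes and Thom classes determine each other in every global ring spectrum, with no appeal to a splitting principle.
To state this, define a \emph{Thom system} in $\EE$ to be a family of classes $t(V)\in\pi^G_V(\EE)$ with $t(V\oplus V')=t(V)t(V')$ and $t(0)=1$.
Define a \emph{Chern system} to be a family $C(V)\in\pi_0^G(\EE)$ with $C(V\oplus V')=C(V)C(V')$ and $C(0)=C(\KK)=1$.
Both are required to be natural for homomorphisms of groups and isomorphisms of representations.

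\begin{corollary}
\label{corollary:chernthom}
Let $\KK=\C$ and let $\EE$ be a global ring spectrum.
For a Thom system $t$, let $e_t(V)$ be the restriction of $t(V)$ to $S^0\subset S^V$.
The formula
\[
C(\nu_n)=\sum_{k=0}^n\tr_{U(k)\times U(n-k)}^{U(n)}\bigl(e_t(\nu_k)\bigr)
\]
defines a bijection between Thom systems and Chern systems in $\EE$.
All $t(V)$ are invertible if and only if the nonequivariant class $t(\C)$ is invertible and $C(\lambda)-1$ is a unit in $\pi_0(\Phi^G\EE)$ for every nontrivial irreducible representation $\lambda$ of every $G$.
\end{corollary}

Both sides of the equivalences in Theorem \ref{theorem:main}(ii) are $E_\infty$-rings in $G$-spectra.
In the complex case they are never equivalent as such, by \cite{HY} and restriction to the trivial group.
The positive half of the Hahn--Yuan theorem extends as follows.

\begin{theorem}
\label{theorem:E2}
If $G$ is abelian, then $\Sigma^\infty_+\bU_G[b^{-1}]$ and $\MUP_G$ are equivalent as $E_2$-rings in $G$-spectra, by an equivalence extending $c_G$.
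\end{theorem}

For nonabelian groups we prove multiplicativity only up to homotopy.
Our last result says that Snaith's symplectic theorem has no global extension of this kind, however the comparison map is chosen.

\begin{theorem}
\label{theorem:symplectic}
Let $\KK=\HH$ and $G=Sp(1)$.
No map of global ring spectra $\Sigma^\infty_+\bSp\to\MSpP$ induces an isomorphism \eqref{equation:geometric}, not even after tensoring with $\Q$.
\end{theorem}

Like Snaith's original argument, the proof of Theorem \ref{theorem:main} rests on a stable splitting given by transfers.
The additive global splitting is due to Schwede \cite{Schwede22}.
Over $\C$ it turns out to be multiplicative, and the theorem follows quickly.
Over $\R$ it is not multiplicative, see Remark \ref{remark:real}.
There we test the comparison map on bordism homology and conclude by a retraction argument, as in \cite[Proposition 1.1]{NSO}.
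Real vector bundles also occur in the fixed points of $\bSp$.
The failure of multiplicativity survives there, and it leads to Theorem \ref{theorem:symplectic}.

\section{Transfers and the total Chern class}
\label{section:transfers}

We begin with the standard facts that will be used.

\smallskip
\noindent{\bf (A)}
The functors $\EE\mapsto\EE_G$ are exact, preserve sums and smash products, and jointly detect equivalences.
Let $A$ be a based $K$-CW complex for a compact Lie group $K$.
The suspension spectrum of its global homotopy orbits represents the functor $\EE\mapsto[\Sigma^\infty A,\EE_K]^K$ on $\GH$.
The smash product of the representing objects for $(K,A)$ and $(K',A')$ is the one for $(K\times K',A\wedge A')$, compatibly with external products.
See \cite[Chapter 4]{Schwede18}; the case of a general $A$ follows from that of orbits by cell induction.

\smallskip
\noindent{\bf (B)}
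Let $\BB_n=\Sigma^\infty_+B_{gl}K_n$ and $\MM(n)$ be the representing objects for $(K_n,S^0)$ and $(K_n,S^{\nu_n})$.
Then $\BB$ is the homotopy colimit of the $\BB_n$.
The unit sphere of $\nu_n$ is $K_n/K_{n-1}$, so there is a cofiber sequence
\begin{equation}
\label{equation:cofiber}
\BB_{n-1}\longrightarrow\BB_n\longrightarrow\MM(n).
\end{equation}
Let $\mathcal U$ be a complete $G$-universe over $\KK$.
Then $\MM(n)_G$ is the suspension spectrum of the Thom space of the tautological bundle on $\Gr_n(\mathcal U)$.
Direct sum makes
\[
\MM=\bigvee_{n\geq0}\MM(n)
\]
a global ring spectrum.
A $G$-vector bundle $\xi$ on $Y$ has a tautological class $t_\xi\in\widetilde\MM^0_G(\Th(\xi))$, given by its classifying map.
Restriction to the zero section yields the Euler class $e(\xi)\in\MM_G^0(Y)$.
Both classes are multiplicative in $\xi$, and $e(\KK)=0$.
The second map in \eqref{equation:cofiber} is $e(\nu_n)$.

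\smallskip
\noindent{\bf (C)}
There is a ring map $\iota\colon\MM\to\MP$ taking $t_\xi$ to the Thom class of $\xi$, and the Thom isomorphism holds in $\MP_G$.
The map $\iota_G$ is a localization at the classes $t_\lambda$.
This restates the definition of $\MP_G$ as the sum, over $k\in\Z$, of the spectra $\operatorname{hocolim}_V\Sigma^{-V}\MM(k+\dim V)_G$.

\smallskip
\noindent{\bf (D)}
For an irreducible $G$-representation $\lambda$, let $K^\lambda_m$ be the group of equivariant isometries of $\lambda^{\oplus m}$.
It is orthogonal, unitary or symplectic.
Decomposing invariant subspaces into isotypical parts, as in \cite{tomDieck}, gives multiplicative equivalences
\[
\Phi^G\BB\simeq\Sigma^\infty_+\Bigl(BK_\infty\times{\prod_\lambda}'\coprod_{m\geq0}BK^\lambda_m\Bigr),
\qquad
\Phi^G\MP\simeq\MP\wedge\Bigl({\prod_\lambda}'\,\Z\times BK_\infty^\lambda\Bigr)_+.
\]
The weak products run over the nontrivial irreducibles.
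Suppose $\xi$ is a $\lambda$-isotypical bundle on a space with trivial action.
Then $\Phi^G\iota(e(\xi))$ is the unit of $\MP$ smashed with the map into the factor $\Z\times BK_\infty^\lambda$ that classifies the multiplicity bundle of $\xi$.
\vspace{0.1in}

A closed smooth $G$-manifold $Y$ has a Becker--Gottlieb transfer $S^0\to\Sigma^\infty_+Y$ \cite{BG}.
For $y\in\EE_G^0(Y)$, let $\chi(Y;y)\in\pi_0^G(\EE)$ be the composite of $y$ with this transfer.
The construction is natural for homomorphisms of groups, additive for disjoint unions, and multiplicative for products.

An automorphism $D$ of a real $G$-vector bundle $N$ on $Z$ is a fiberwise self-equivalence of $S^N$.
It thus defines a unit $\langle D\rangle$ in the equivariant stable cohomotopy ring of $Z$.
The next lemma is a known form of the Poincar\'e--Hopf theorem, cf.~\cite{BM}.

\begin{lemma}
\label{lemma:hopf}
Let $X$ be an invariant vector field on $Y$ whose zero set is a closed submanifold $Z$.
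Suppose the derivative of $X$ induces an automorphism $D$ of the normal bundle $N$ of $Z$.
Then
\[
\chi(Y;y)=\chi\bigl(Z;\langle D\rangle\cdot y|_Z\bigr).
\]
\end{lemma}
\begin{proof}
Embed $Y$ in a real representation $U$, with normal bundle $\eta$.
The transfer is represented by
\[
S^U\longrightarrow\Th(\eta)\longrightarrow\Th(\eta\oplus TY)=Y_+\wedge S^U,
\]
where the second map uses the zero section of $TY$.
Up to equivariant homotopy we may use the section $rX$ instead, for any $r>0$.
We may also collapse the complement of the open unit disc in each fiber of $TY$.

Choose an invariant tubular neighborhood of $Z$ so small that, on its closure, the linear homotopy from $X$ to its linearization has no zeros outside $Z$.
For large $r$ the second map factors through the collapse onto this neighborhood.
It is then homotopic to
\[
\Th(\eta)\longrightarrow\Th(\eta|_Z\oplus N)\longrightarrow\Th(\eta|_Z\oplus N\oplus TZ)=Z_+\wedge S^U\longrightarrow Y_+\wedge S^U,
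\]
where the middle map is $(u,v)\mapsto(u,Dv,0)$.
Preceded by $S^U\to\Th(\eta)$, this is the transfer of $Z$, followed by multiplication with $\langle D\rangle$ and by the inclusion of $Z$.
\end{proof}

For the rest of this section let $\KK=\R$ or $\C$.
Given a $G$-representation $V$, let $\Gr(V)$ be the manifold of all $\KK$-subspaces of $V$, and let $W$ be its tautological bundle.
Define
\[
s(V)=\chi\bigl(\Gr(V);e(W)\bigr)\in\pi_0^G(\MM).
\]
The components of $\Gr(\nu_n)$ are orbits of $K_n$, so
\begin{equation}
\label{equation:transfers}
s(\nu_n)=\sum_{k=0}^n\tr_{K_k\times K_{n-k}}^{K_n}\bigl(e(\nu_k)\bigr).
\end{equation}

\begin{proposition}
\label{proposition:whitney}
Let $V$ and $V'$ be $G$-representations.
\begin{enumerate}[(i)]
\item
We have $s(V\oplus\KK)=s(V)$.
\item
If $\KK=\C$, then $s(V\oplus V')=s(V)s(V')$ in $\pi_0^G(\MM)$.
\item
If $\KK=\R$, the same identity holds in $\pi_0^G(\MOP\wedge\MM)$.
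\end{enumerate}
\end{proposition}
\begin{proof}
The automorphisms $\mathrm{id}_V\oplus\exp(r)\,\mathrm{id}_{V'}$, for $r\in\R$, define an equivariant flow on $\Gr(V\oplus V')$.
Its stationary points are the subspaces $W\oplus W'$ with $W\subset V$ and $W'\subset V'$.
They form the submanifold $\Gr(V)\times\Gr(V')$, with normal bundle
\[
\Hom(W,V'/W')\oplus\Hom(W',V/W).
\]
The derivative of the vector field is $+1$ on the first summand and $-1$ on the second.
Let $\epsilon$ be the unit $\langle-1\rangle$ of the second summand.
Lemma \ref{lemma:hopf} gives
\begin{equation}
\label{equation:whitney}
s(V\oplus V')=\chi\bigl(\Gr(V)\times\Gr(V');\ \epsilon\cdot e(W)\,e(W')\bigr).
\end{equation}

Take $V'=\KK$.
The components with $W'=\KK$ contribute nothing, since $e(\KK)=0$.
On those with $W'=0$ the second summand vanishes, so $\epsilon=1$.
This proves (i).

For (ii) and (iii) it suffices to show that $\epsilon$ becomes $1$.
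On a complex bundle, $-1$ is homotopic to the identity through complex scalars.
On a real bundle $\xi$, any automorphism preserves $t_\xi$, because classifying bundle maps are unique up to equivariant homotopy.
Hence $\langle-1\rangle\cdot t_\xi=t_\xi$.
The Thom isomorphism shows that $\langle-1\rangle=1$ in $\MOP$-cohomology, and therefore also in $(\MOP\wedge\MM)$-cohomology.
\end{proof}

Over $\C$, equation \eqref{equation:whitney} amounts to a known double coset formula for unitary groups, cf.~\cite{Symonds}.
The image of (ii) in bordism is the Whitney formula of \cite{Schwede24}.
The additive part of the next statement is the splitting of \cite{Schwede22}.

\begin{proposition}
\label{proposition:splitting}
There is a unique map $s\colon\BB\to\MM$ in $\GH$ sending $[V]$ to $s(V)$ for all $V$, and it is an equivalence.
If $\KK=\C$, it is an isomorphism of global ring spectra.
If $\KK=\R$, then $\MOP\wedge s$ is an isomorphism of global ring spectra.
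\end{proposition}
\begin{proof}
By (A), the class $s(\nu_n)$ is a map $s_n\colon\BB_n\to\MM(0)\vee\dots\vee\MM(n)$.
It restricts to $s_{n-1}$ by Proposition \ref{proposition:whitney}(i).
Its last component is the second map of \eqref{equation:cofiber}.
The map $s_0$ is the identity of the sphere spectrum.
If $s_{n-1}$ is an equivalence, the other components of $s_n$ provide a retraction of $\BB_{n-1}\to\BB_n$.
So \eqref{equation:cofiber} splits and $s_n$ is an equivalence.

Since all maps $\BB_{n-1}\to\BB_n$ split, there are no $\lim^1$ terms, and for every global spectrum $\EE$ we get
\begin{equation}
\label{equation:limits}
[\BB,\EE]=\varprojlim\pi_0^{K_n}(\EE),
\qquad
[\BB\wedge\BB,\EE]=\varprojlim\pi_0^{K_n\times K_n}(\EE).
\end{equation}
The first formula yields a unique $s$.
It is an equivalence because every $s_n$ is one.

By the second formula, a unital map $f$ from $\BB$ to a global ring spectrum is multiplicative if and only if $f([V\oplus V'])=f([V])f([V'])$ for all $V$ and $V'$.
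Proposition \ref{proposition:whitney} verifies this for $s$ if $\KK=\C$.
If $\KK=\R$, it verifies this for the composite $\BB\to\MM\to\MOP\wedge\MM$, whose $\MOP$-linear extension is $\MOP\wedge s$.
\end{proof}

\begin{definition}
The \emph{total Chern class}, or for $\KK=\R$ the \emph{total Stiefel--Whitney class}, is $c=\iota\circ s\colon\BB\to\MP$.
The \emph{Bott class} of a $G$-representation $V$ is $b_V=s^{-1}(t_V)\in\pi_V^G(\BB)$.
\end{definition}

The map $c$ is multiplicative in both cases.
For $\KK=\R$ it is the composite of the ring maps $\BB\to\MOP\wedge\MM\to\MOP$.
By definition $c(b_V)$ is the Thom class of $V$.

\begin{lemma}
\label{lemma:bott}
If $L$ is one-dimensional, then $b_L=\beta_L$.
If $\lambda$ is a nontrivial irreducible $G$-representation, then $b_\lambda$ and $[\lambda]-1$ have the same image in $\pi_0(\Phi^G\BB)$.
\end{lemma}
\begin{proof}
Since $s_1=1+e(\nu_1)$, the class $s(\beta_L)$ is the Euler class of the tautological bundle on $P(L\oplus\KK)=S^L$.
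Orthogonal projection of the vector $(0,1)$ gives an invariant section of this bundle, namely
\[
v\longmapsto(v,|v|^2)/(1+|v|^2).
\]
Its only zero is $v=0$, where the fiber is $L$ and the derivative is the identity.
Hence $s(\beta_L)=t_L$.

Geometric fixed points take the transfer of $Y$ to the transfer of $Y^G$.
The only invariant subspaces of $\lambda$ are $0$ and $\lambda$, so $\Phi^Gs(\lambda)=1+\Phi^Ge(\lambda)$.
Finally $\Phi^Ge(\lambda)=\Phi^Gt_\lambda$, because $(S^\lambda)^G=S^0$.
\end{proof}

\begin{remark}
\label{remark:real}
For $\KK=\R$ the map $s$ is not multiplicative, even for the trivial group.
Let $\sigma$ be the tautological line bundle on $\RP^\infty$.
Its Euler class identifies $\Sigma^\infty\RP^\infty$ with $\MM(1)$.
If $s$ were multiplicative, the $\MM(1)$-component of its value on $\sigma\oplus\sigma$ would be $2e(\sigma)$.
This induces multiplication by $2$ on $\KU_1(\RP^\infty)=\Z/2^\infty$, which is not zero.
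But $\sigma\oplus\sigma$ is pulled back from $\CP^\infty$, and $\KU_1(\CP^\infty)=0$.
\end{remark}

\section{The localization theorem}
\label{section:localization}

\begin{proof}[Proof (of Theorem \ref{theorem:main})]
Part (i) was shown above.
Part (iii) follows from (ii) and Lemma \ref{lemma:bott}, since $\Phi^G$ is monoidal and commutes with telescopes.

For $\KK=\C$, the map $s$ is an isomorphism of ring spectra taking $b_\lambda$ to $t_\lambda$.
So (ii) follows from (C).

Let $\KK=\R$, and let $f\colon\BB_G[b^{-1}]\to\MOP_G$ be the extension of $c_G$ over the telescope.
By Proposition \ref{proposition:splitting}, the map $\MOP\wedge s$ is an isomorphism of ring spectra, and it takes $1\wedge b_\lambda$ to $1\wedge t_\lambda$.
By (C), the map $\MOP_G\wedge c_G$ is therefore a localization at the classes $1\wedge b_\lambda$.
In other words, $\MOP_G\wedge f$ is an equivalence.

Fix a closed subgroup $H$ of $G$.
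By (D) and Thom's splitting of $MO$, the spectrum $\Phi^H\MOP$ is a nonzero sum of suspensions of $H\F_2$.
Since $\Phi^H\MOP\wedge\Phi^Hf$ is an equivalence, $\Phi^Hf$ is an isomorphism on mod $2$ homology.

We claim that the source of $\Phi^Hf$ admits an $H\F_2$-module structure, as its target does.
Direct sum makes $\Phi^H\BB=\Sigma^\infty_+\bO^H$ an $E_\infty$-ring.
The source of $\Phi^Hf$ is its localization at the classes $\Phi^Hb_\lambda$, and is thus again an $E_\infty$-ring.
The trivial representation is one of the $\lambda$, so $\beta$ has been inverted.
But $\beta$ comes from $\pi_1^s(\RP^\infty)=\Z/2$.
Hence $2=0$ in this ring.
By Mahowald's theorem, an $E_2$-ring in which $2=0$ receives a ring map from $H\F_2$, see \cite[\S4]{MNN}.
This proves the claim.

An $H\F_2$-module $N$ is a retract of $H\F_2\wedge N$, so it is $H\F_2$-local.
Thus $\Phi^Hf$ is a homology isomorphism between local spectra, and hence an equivalence.
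As $H$ was arbitrary, $f$ is an equivalence.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{corollary:chernthom})]
By (A), Thom systems are the same as ring maps $\MM\to\EE$.
By \eqref{equation:limits}, Chern systems are the same as ring maps $\BB\to\EE$.
Composition with the ring isomorphism $s$ is a bijection between the two, and \eqref{equation:transfers} gives the formula.

A class in $\pi_V^G(\EE)$ is invertible if and only if its geometric $H$-fixed points are invertible for all closed subgroups $H$.
So all $t(V)$ are invertible if and only if $\Phi^Ht(\lambda)$ is a unit for every irreducible representation $\lambda$ of every group $H$.
For trivial $\lambda$ this class is inflated from $t(\C)$.
For nontrivial $\lambda$ it is the image of $C(\lambda)-1$, by Lemma \ref{lemma:bott}.
\end{proof}

\begin{remark}
Theorem \ref{theorem:main} is sharp in two respects.
Using (D), define a ring map
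\[
H_*(\Phi^G\BB;\F_2)\longrightarrow H_*(BK_\infty;\F_2)[\beta^{-1}]
\]
as follows.
On the factor of each nontrivial $\lambda$, either collapse the factor to a point, so that $[\lambda]\mapsto1$, or kill its components with $m>0$, so that $[\lambda]\mapsto0$.
The target is a nonzero ring.
Making the first choice for exactly one $\lambda$ shows that no such $b_\lambda$ can be omitted.
Making the second choice throughout shows that $c([\lambda])$ is not invertible.
So for nontrivial $G$ the total Chern class does not extend multiplicatively over the group completion of $\bU_G$, which is the space relevant to equivariant $K$-theory.
\end{remark}

For abelian groups we use obstruction theory with even cells, following the nonequivariant arguments of \cite{CM} and \cite{HY}.

\begin{proof}[Proof (of Theorem \ref{theorem:E2})]
Put $k=\MUP_G$.
Let $R=\bigvee_nR_n$, where $R_n=\Sigma^\infty_+\Gr_n(\mathcal U)$.
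Under direct sum this is an $E_\infty$-ring graded by the weight $n$.
The $E_\infty$-ring $\BB_G$ is the weight zero part of $R[[\C]^{-1}]$.
Put $P=k\wedge R$.

We use two known results for abelian $G$.
First, $k_*=\pi_*^G(k)$ is concentrated in even degrees \cite{Comezana}.
Second, $\pi_*^G(P)$ is the symmetric algebra on the free $k_*$-module $\pi_*^G(P_1)$, which has even generators \cite{CGK}.
The Schubert cells of $\Gr_n(\mathcal U)$ are complex representations.
So the Thom isomorphism and evenness show that each $P_n$ is a sum of copies of $k$.
We may therefore compute with modules over the ordinary $E_\infty$-ring $k^G$.

Augment $P$ by projecting to weight zero.
The Tor spectral sequence for $\mathrm{Bar}(P)=k\otimes_Pk$ starts from an exterior algebra on generators of weight one and odd total degree.
Its weight $n$ part lies in homological degree $n$, so there are no differentials and no extension problems.
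For the same reason the spectral sequence for $\mathrm{Bar}^2(P)=k\otimes_{\mathrm{Bar}(P)}k$ collapses.
It starts from a divided power algebra on generators of even total degree.

The double bar construction is $k\vee\Sigma^2Q$, where $Q$ denotes the derived $E_2$-indecomposables of $P$ \cite{Francis}, \cite{GKRW}.
Hence each weight component $Q_n$ is a free $k$-module on even generators.
Attaching cells one weight at a time, as in \cite{GKRW}, writes $P$ as the colimit of $E_2$-algebras $P^{(n)}$ over $k$.
Here $P^{(1)}$ is free on $P_1$, and $P^{(n)}$ is the pushout of
\[
k\longleftarrow\mathrm{Free}_{E_2}(\Sigma^{-1}Q_n)\longrightarrow P^{(n-1)}.
\]
Every $k$-linear map $\Sigma^{-1}Q_n\to k$ is null, because $k_*$ is even.
So every $k$-linear map $P_1\to k$ extends to an $E_2$-map $P\to k$.

We obtain an $E_2$-map $c'\colon R\to k$ which agrees on $R_1$ with the ring map $R\to\BB_G\xrightarrow{c}k$.
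The $k$-linear extensions of these two maps agree on the monomial basis of $P$.
Hence the two maps are homotopic.

An $E_2$-map out of an $E_\infty$-ring extends over the localization at any set of classes that it inverts.
Indeed, it corresponds to a monoidal functor of module categories, linear over $G$-spectra \cite[\S4.8.5]{Lurie}.
This functor kills the cofibers of the inverted classes, so it factors through the monoidal localization.
We apply this twice.
Since $c'([\C])=1$, the map $c'$ extends over $R[[\C]^{-1}]$.
Its restriction to $\BB_G$ agrees with $c_G$ on each of the summands $(\BB_n)_G$, so it is an $E_2$-refinement of $c_G$.
This refinement extends to an $E_2$-map $\BB_G[b^{-1}]\to k$, which is an equivalence by Theorem \ref{theorem:main}.
\end{proof}

\section{The symplectic case}
\label{section:symplectic}

Let $\KK=\HH$ and $G=Sp(1)$, and let $Z=\{\pm1\}$ be the center of $G$.
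Write $\nu=\nu_1$ for the tautological representation.
Its endomorphism algebra is $\R$, so the factor belonging to $\nu$ in the formula (D) for $\Phi^G\MSpP$ is $\Z\times BO$.
Take the determinant on this factor and collapse all the others.
Together with a unital map $\MSpP\to\KU$, this defines a map of spectra
\[
d\colon\Phi^G\MSpP\longrightarrow\KU\wedge\RP^\infty_+.
\]
For a nontrivial irreducible $\lambda$, let $x_\lambda\in\pi_0(\Phi^G\MSpP)$ be the image of the Euler class of $\lambda$.
It is a unit.
For a finitely supported family of integers $n=(n_\lambda)$, put $x^n=\prod x_\lambda^{n_\lambda}$.

\begin{lemma}
\label{lemma:delta}
There is an additive map $\delta\colon\pi_0(\Phi^G\MSpP)\to\Z_2$ to the $2$-adic integers with the following properties.
\begin{enumerate}[(i)]
\item
The value $\delta(x^n)$ is $1$ if $n_\nu$ is odd, and $0$ if $n_\nu$ is even.
\item
For every map $f\colon\Sigma^\infty_+\bSp\to\MSpP$ in $\GH$ and every irreducible $\lambda$, we have $\delta\bigl(\Phi^Gf([\lambda\oplus\lambda])\bigr)=0$.
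\end{enumerate}
\end{lemma}
\begin{proof}
Write $\EE=\MSpP$, and let $\Gamma$ be a compact Lie group.
Since $\EE$ is global, $\Gamma$ acts trivially on the $G$-spectrum underlying $\EE_{G\times\Gamma}$.
Taking geometric $G$-fixed points and then homotopy $\Gamma$-fixed points gives a ring map
\[
\pi_0^{G\times\Gamma}(\EE)\longrightarrow(\Phi^G\EE)^0(B\Gamma),\qquad z\longmapsto\bar z,
\]
which is natural in $\Gamma$.

Let $m\colon G\times Z\to G$ be the multiplication.
Recall that $\pi_0(\Phi^G\EE)=\pi_0^G(\EE\wedge\widetilde E\mathcal P)$, where $\mathcal P$ is the family of proper subgroups.
The $G$-fixed points of $m^*\widetilde E\mathcal P$ are $S^0$.
So inflation along $m$, followed by the same construction, defines a ring map
\[
\alpha\colon\pi_0(\Phi^G\EE)\longrightarrow(\Phi^G\EE)^0(BZ).
\]
It satisfies $\alpha(\Phi^Gz)=\overline{m^*z}$ for $z\in\pi_0^G(\EE)$.
Since $BZ=\RP^\infty$, the composite $d\circ\alpha(y)$ is a map $\Sigma^\infty_+\RP^\infty\to\KU\wedge\RP^\infty_+$.
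Its $\KU$-linear extension induces an endomorphism of $\KU_1(\RP^\infty)=\Z/2^\infty$.
Let $\delta(y)\in\Z_2$ be this endomorphism.

The center acts on each irreducible $\lambda$ by a sign.
Thus $m^*\lambda=\lambda\otimes_\R\sigma^p$ with $p\in\{0,1\}$, where $\sigma$ is the sign representation of $Z$.
For $\lambda=\nu$ we have $p=1$.
By (D), the class $\alpha(x_\lambda)$ is given by a map from $BZ$ to the factor of $\lambda$.
For $\lambda=\nu$ this map classifies $\sigma$.
Hence $d\circ\alpha(x^n)$ is induced by the self-map of $\RP^\infty$ classifying $\sigma^{\otimes n_\nu}$.
That map is homotopic to the identity for odd $n_\nu$, and to a constant for even $n_\nu$.
This proves (i).

The representation $m^*(\lambda\oplus\lambda)=\lambda\otimes_\R(\sigma^p\oplus\sigma^p)$ extends from $G\times Z$ to $G\times SO(2)$.
Since $f$ commutes with restriction along homomorphisms, $m^*f([\lambda\oplus\lambda])$ is restricted from $G\times SO(2)$ as well.
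So $\alpha(\Phi^Gf([\lambda\oplus\lambda]))$ factors through $BSO(2)=\CP^\infty$.
As $\KU_1(\CP^\infty)=0$, we obtain (ii).
\end{proof}

\begin{proof}[Proof (of Theorem \ref{theorem:symplectic})]
Let $A$ and $A'$ be the left and right sides of \eqref{equation:geometric}, tensored with $\Q$.
By (D), the ring $\pi_*(\Phi^G\BB)\otimes\Q$ is polynomial, with $\beta$ and the classes $[\lambda]$ among its generators.
So the group of degree zero units of $A$ is generated by $\Q^\times$ and the classes $[\lambda]-1$.
Likewise $A'$ is a polynomial ring in which the periodicity class and the $x_\lambda$ have been inverted.
Its degree zero units are the elements $rx^n$ with $r\in\Q^\times$.

Suppose a ring map $f$ induces an isomorphism $A\cong A'$.
Fix a nontrivial irreducible $\lambda$.
The image of the unit $[\lambda]-1$ has the form $rx^n$.
Thus $[\lambda\oplus\lambda]=[\lambda]^2$ maps to $1+2rx^n+r^2x^{2n}$.
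Extend $\delta$ to a $\Q$-linear map $A'_0\to\Q_2$.
Lemma \ref{lemma:delta} gives
\[
0=\delta(1+2rx^n+r^2x^{2n})=2r\,\delta(x^n),
\]
so $n_\nu$ is even.
It follows that every degree zero unit of $A$ maps to a unit in which $x_\nu$ has even exponent.
The unit $x_\nu$ of $A'$ is therefore not the image of a unit, a contradiction.
\end{proof}

\end{document}
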